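\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Multipeak solutions to a zero mass problem outside a ball: a short proof by subsolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Clapp, Maia and Pellacci on positive multipeak solutions to
$$-\Delta u=f(u),\qquad u\in D_0^{1,2}(\Omega_R),$$
where $\Omega_R$ is the exterior of a large ball in $\R^N$, $N\geq4$, and $f$ has supercritical growth at zero and subcritical growth at infinity. The proof uses subsolutions, and needs neither interaction estimates nor a splitting lemma.
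\end{abstract}

\section{Introduction}

The subject of this note is the zero mass problem
\begin{equation}\label{prob}
-\Delta u=f(u),\qquad u\in D_0^{1,2}(\Omega_R),
\end{equation}
where $\Omega_R:=\{x\in\R^N:|x|>R\}$, $R>0$ and $N\geq4$. A typical nonlinearity is $f(s)=s^{q-1}/(1+s^{q-p})$ with $2<p<2^*:=\frac{2N}{N-2}<q$.

The study of such equations goes back to Berestycki and Lions \cite{bl}, who found a ground state of the limit problem
\begin{equation}\label{limprob}
-\Delta u=f(u),\qquad u\in D^{1,2}(\R^N).
\end{equation}
In an exterior domain the least energy level is not attained. Positive solutions above that level were obtained, under additional hypotheses, by Benci and Micheletti \cite{bm} and by Khatib and Maia \cite{km}. For \eqref{prob}, Clapp, Maia and Pellacci \cite{cmp} proved that there are arbitrarily many positive nonradial solutions when $R$ is large. Our purpose is to simplify their proof.

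Let $F(s):=\int_0^sf(t)\,\mathrm{d}t$. The hypotheses are those of \cite{cmp}:
\begin{enumerate}
\item[$(f1)$] $f\in\mathcal{C}^1[0,\infty)$ and, for some $A_1>0$ and $2<p<2^*<q$, the quantities $|F(s)|$, $|f(s)|s$ and $|f'(s)|s^2$ are at most $A_1\min\{s^p,s^q\}$ for all $s\geq0$.
\item[$(f2)$] For some $\theta>2$ and all $s>0$, \ $0\leq\theta F(s)\leq f(s)s<f'(s)s^2$.
\end{enumerate}
The space $D_0^{1,2}(\Omega)$ is the closure of $\mathcal{C}_c^\infty(\Omega)$ in $D^{1,2}(\R^N)$, whose scalar product and norm are $\langle u,v\rangle:=\int\nabla u\cdot\nabla v$ and $\|u\|:=\langle u,u\rangle^{1/2}$. Integrals with no domain indicated are over $\R^N$. The energy is
$$J(u):=\frac12\|u\|^2-\int F(u),$$
and $c_0$ is the ground state energy of \eqref{limprob}. Points of $\R^N\equiv\mathbb{C}\times\R^{N-2}$ are written $x=(z,y)$.

\begin{theorem}[Clapp, Maia and Pellacci \cite{cmp}]\label{thm:main}
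Assume $(f1)$ and $(f2)$, and let $m\geq2$ be an integer. There is $R(m)>0$ such that \eqref{prob} has $m-1$ distinct positive nonradial solutions $u_{R,2},\ldots,u_{R,m}$ whenever $R>R(m)$. For $n=2,\ldots,m$ they satisfy
\begin{enumerate}
\item[$(a)$] $u_{R,n}(\mathrm{e}^{2\pi\mathrm{i}j/n}z,y)=u_{R,n}(z,y)$ for $j=0,\ldots,n-1$,
\item[$(b)$] $u_{R,n}(z,y_1)=u_{R,n}(z,y_2)$ whenever $|y_1|=|y_2|$,
\item[$(c)$] $(n-1)c_0<J(u_{R,n})<nc_0$.
\end{enumerate}
In addition, for each such $n$ one can find $R_k\to\infty$, points $\xi_k=(\zeta_k,0)\in\Omega_{R_k}$ and a positive radial least energy solution $\omega$ to \eqref{limprob} for which $\mathrm{dist}(\xi_k,\partial\Omega_{R_k})\to\infty$, $J(u_{R_k,n})\to nc_0$ and
$$\Big\|u_{R_k,n}-\sum_{j=0}^{n-1}\omega\big(\,\cdot\,-(\mathrm{e}^{2\pi\mathrm{i}j/n}\zeta_k,0)\big)\Big\|\to0.$$
\end{theorem}

We keep the plan of \cite{cmp}: minimize among functions with the symmetries $(a)$ and $(b)$, which come from Li \cite{ly}; show that the infimum is less than $nc_0$; and recover compactness below that level. In \cite{cmp} the strict inequality is obtained by expanding the energy of a sum of ground states projected onto the Nehari manifold. This relies on sharp decay estimates \cite{v} and on interaction estimates \cite{cm}. Compactness relies on Ekeland's principle, Brezis--Lieb decompositions and a Liouville theorem in a half-space. The later papers \cite{cmp2,cc} use similar decompositions, and \cite{cmp2} a similar expansion.

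None of these tools is needed if one works with the inequality $\|u\|^2\leq\int f(u)u$ in place of the Nehari identity, and minimizes $I(u):=\int(\frac12f(u)u-F(u))$, whose integrand increases with $|u|$. Nonnegative subsolutions satisfy this inequality, and we use that in two ways.

First, our test function is the \emph{maximum} of $n$ translated ground states, cut off near the hole. The bound $I<nc_0$ is then immediate. The function is admissible because the creases of the maximum make it a strict subsolution, by a margin larger than the cost of the cut-off. Second, a positive solution in any domain, extended by zero, is a subsolution in $\R^N$, and so is every nonzero weak limit of translates of such solutions. Hence each peak has $I\geq c_0$, wherever it lies relative to the boundary, and Fatou's lemma is enough to count the peaks.

The individual devices are not new. Relaxing the Nehari constraint is common in the study of ground states; see, e.g., \cite[Section 2]{fh}. Exhaustion by bounded domains and the two ways of producing subsolutions just mentioned are classical. Maxima of bumps were used as competitors by Cerami, Passaseo and Solimini \cite{cps}. The radial symmetry of ground states is proved below by the reflection method of Lopes \cite{lo}. Our contribution is to combine these devices so that the technical parts of \cite{cmp} become unnecessary. Apart from basic Sobolev space and elliptic theory, we quote only Lions' vanishing lemma in $H^1(\R^N)$ and the unique continuation principle.

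Section \ref{sec:setting} sets up the minimization and treats the limit problem. Section \ref{sec:concentration} describes the loss of compactness, and Section \ref{sec:upperbound} gives the strict energy bound. Theorem \ref{thm:main} is proved in Section \ref{sec:multiplicity}.

\section{The variational setting and the ground states}\label{sec:setting}

Extend $f$ to $\R$ as an odd function. By $(f2)$, $f(s)/s$ is positive and strictly increasing in $(0,\infty)$. It tends to infinity, because $F(s)\geq F(1)s^\theta$ for $s\geq1$. Put $\kappa:=\frac12-\frac1\theta>0$ and
$$H(s):=\tfrac12f(s)s-F(s),\qquad K(s):=H(s)-\kappa f(s)s.$$
Again by $(f2)$, $K\geq0$, and $H\geq0$ is a strictly increasing function of $|s|$. Since $\min\{s^p,s^q\}\leq s^{2^*}$, the functionals $J$,
$$Q(u):=\|u\|^2-\int f(u)u\qquad\text{and}\qquad I(u):=\int H(u)=J(u)-\tfrac12Q(u)$$
are of class $\mathcal{C}^1$ on $D^{1,2}(\R^N)$. For $u\neq0$,
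\begin{equation}\label{eq:ray}
t\mapsto t^{-2}Q(tu)\quad\text{decreases strictly from $\|u\|^2$ to $-\infty$ on $(0,\infty)$.}
\end{equation}
Let
$$\cM:=\{u\in D^{1,2}(\R^N):u\neq0,\ Q(u)\leq0\}.$$
Sobolev's inequality gives $\int f(u)u\leq C\|u\|^{2^*}$. So there is $\alpha>0$ such that
\begin{equation}\label{eq:bounds}
\alpha\leq\|u\|^2\leq\int f(u)u\quad\text{and}\quad\kappa\|u\|^2+\int K(u)\leq I(u)\qquad\text{for all }u\in\cM.
\end{equation}
The last inequality is an equality when $Q(u)=0$.

If $u_k\rightharpoonup u$ weakly in $D^{1,2}(\R^N)$, then $u_k\to u$ in $L^p_{\mathrm{loc}}$ by Rellich's theorem. Thus $(f1)$ and Fatou's lemma give
\begin{equation}\label{eq:weak}
f(u_k)\to f(u),\quad f(u_k)u_k\to f(u)u\quad\text{in }L^1_{\mathrm{loc}},\qquad I(u)\leq\liminf_{k\to\infty} I(u_k).
\end{equation}
We write $B_r(x)$ for open balls and $B_r:=B_r(0)$. Fix a radial, radially nonincreasing $\chi\in\mathcal{C}_c^\infty(B_1)$ with $\chi=1$ in $B_{1/2}$, and set $\chi_k:=\chi(\cdot/k)$. Recall that $\chi_ku\to u$ in $D^{1,2}(\R^N)$ for every $u$ in this space.

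In the next three lemmas, $\Omega$ is a nonempty, rotationally invariant, open subset of $\R^N$ and $G$ is a closed subgroup of $O(N)$. We denote by $D_0^{1,2}(\Omega)^G$ the space of $G$-invariant functions in $D_0^{1,2}(\Omega)$, and define
$$\cM^G(\Omega):=\cM\cap D_0^{1,2}(\Omega)^G,\qquad c^G(\Omega):=\inf_{\cM^G(\Omega)}I.$$
By \eqref{eq:ray} and \eqref{eq:bounds}, $0<c^G(\Omega)<\infty$. For the moment we define $c_0:=\inf_\cM I$; Proposition \ref{prop:ground} shows that this is the ground state energy.

\begin{lemma}\label{lem:solution}
A minimizer $u$ of $I$ on $\cM^G(\Omega)$ satisfies $Q(u)=0$ and $J(u)=I(u)$, and it is a $\mathcal{C}^2$ solution to $-\Delta u=f(u)$ in $\Omega$. If $u\geq0$ and $\Omega$ is connected, then $u>0$ in $\Omega$.
\end{lemma}

\begin{proof}
If $Q(u)<0$, then $tu\in\cM^G(\Omega)$ and $I(tu)<I(u)$ for $t<1$ close to $1$. Hence $Q(u)=0$, and $u$ minimizes $J$ among the nonzero functions in $D_0^{1,2}(\Omega)^G$ with $Q=0$. As
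$$Q'(u)u=\int\big(f(u)u-f'(u)u^2\big)<0,$$
we have $J'(u)=\lambda Q'(u)$ on $D_0^{1,2}(\Omega)^G$ for some $\lambda\in\R$. Testing with $u$ gives $\lambda=0$. The gradient of $J$ at $u$ in $D_0^{1,2}(\Omega)$ is $G$-invariant, so it vanishes. The remaining assertions follow from elliptic regularity, as $p<2^*$, and from the strong maximum principle.
\end{proof}

Let $\cS$ be the set of nonnegative nontrivial subsolutions in $\R^N$, that is, of all $u\in D^{1,2}(\R^N)$ with $u\geq0$, $u\neq0$ and
\begin{equation}\label{eq:sub}
\langle u,\varphi\rangle\leq\int f(u)\varphi\qquad\text{for all }\varphi\in\mathcal{C}_c^\infty(\R^N),\ \varphi\geq0.
\end{equation}

\begin{lemma}\label{lem:sub}
The set $\cS$ is contained in $\cM$. It contains all translates and all nonzero weak limits of its elements, and every nontrivial nonnegative solution $u\in D_0^{1,2}(\Omega)$ to $-\Delta u=f(u)$ in $\Omega$.
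\end{lemma}

\begin{proof}
By density we may take $\varphi=u$ in \eqref{eq:sub}, so $\cS\subset\cM$. Translation invariance is clear, and \eqref{eq:sub} passes to weak limits by \eqref{eq:weak}. If $u$ is a solution as in the statement and $\varphi$ is as in \eqref{eq:sub}, test the equation with $\varphi\min\{u/\varepsilon,1\}\in D_0^{1,2}(\Omega)$. Dropping the nonnegative term $\varepsilon^{-1}\int_{\{u<\varepsilon\}}\varphi|\nabla u|^2$ leaves
$$\int\min\{u/\varepsilon,1\}\,\nabla u\cdot\nabla\varphi\leq\int f(u)\varphi.$$
Since $\nabla u=0$ a.e. in $\{u=0\}$, letting $\varepsilon\to0$ gives \eqref{eq:sub}.
\end{proof}

\begin{lemma}\label{lem:exhaustion}
There is a sequence $u_k\in\cS\cap D_0^{1,2}(\Omega)^G$ with $I(u_k)\to c^G(\Omega)$.
\end{lemma}

\begin{proof}
For large $k$ consider the bounded set $\Omega\cap B_k$. By \eqref{eq:bounds}, a minimizing sequence for $c^G(\Omega\cap B_k)$ has a subsequence which converges weakly to some $u_k$. By \eqref{eq:bounds} and \eqref{eq:weak}, $\int f(u_k)u_k\geq\alpha$, $Q(u_k)\leq0$ and $I(u_k)\leq c^G(\Omega\cap B_k)$. So $u_k$ is a minimizer. Replacing it by $|u_k|$, we have $u_k\in\cS$ by Lemmas \ref{lem:solution} and \ref{lem:sub}. Clearly $I(u_k)\geq c^G(\Omega)$.

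Let $u\in\cM^G(\Omega)$ and $t>1$. Then $Q(tu)<0$ by \eqref{eq:ray}, so $\chi_ktu\in\cM^G(\Omega\cap B_k)$ for large $k$. Hence $\limsup I(u_k)\leq I(tu)$. Now let $t\to1$ and take the infimum over $u$.
\end{proof}

We recall Lions' lemma \cite[Lemma I.1]{lions}, \cite[Lemma 1.21]{w}: if $(w_k)$ is bounded in $H^1(\R^N)$ and $\sup_x\int_{B_1(x)}w_k^2\to0$, then $w_k\to0$ in $L^p(\R^N)$ for $2<p<2^*$.

\begin{lemma}\label{lem:peak}
If $u_k\in\cS$ and $(I(u_k))$ is bounded, then there are $x_k\in\R^N$ and $v\in\cS$ such that $u_k(\cdot+x_k)\rightharpoonup v$ along a subsequence.
\end{lemma}

\begin{proof}
By \eqref{eq:bounds}, $(u_k)$ is bounded in $D^{1,2}(\R^N)$. For $\delta>0$, the function $w_k:=\max\{u_k-\delta,0\}$ satisfies $w_k^2\leq\delta^{2-2^*}u_k^{2^*}$, so $(w_k)$ is bounded in $H^1(\R^N)$. Applying $(f1)$ separately where $u_k\leq2\delta$ and where $u_k>2\delta$, we get
$$\alpha\leq\int f(u_k)u_k\leq A_1(2\delta)^{q-2^*}\int u_k^{2^*}+2^pA_1\int w_k^p.$$
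Fix $\delta$ so that the first term on the right is at most $\alpha/2$ for all $k$. Then $w_k\not\to0$ in $L^p(\R^N)$. By Lions' lemma there are $x_k$ such that $\int_{B_1(x_k)}u_k^2\geq\int_{B_1(x_k)}w_k^2$ stays away from $0$ along a subsequence. A weak limit of $u_k(\cdot+x_k)$ along it is nonzero by Rellich's theorem, and so lies in $\cS$.
\end{proof}

We also recall the unique continuation principle \cite[Theorem XIII.63]{rs}: if $h$ is $\mathcal{C}^2$ and $|\Delta h|\leq C|h|$ in a ball, and $h$ vanishes on a nonempty open subset, then $h=0$ in the ball.

\begin{proposition}\label{prop:ground}
The infimum $c_0=\inf_\cM I$ is attained at a nonnegative function, and it is the least energy of a nontrivial solution to \eqref{limprob}. Every nonnegative minimizer is a translate of a positive radial solution $\omega=\omega(r)$, which satisfies
\begin{equation}\label{eq:ode}
-r^{N-1}\omega'(r)=\int_0^rf(\omega(s))s^{N-1}\,\mathrm{d}s>0\qquad\text{for }r>0.
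\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:peak} to the sequence given by Lemma \ref{lem:exhaustion} for $\Omega=\R^N$ and $G=\{1\}$. The limit belongs to $\cS\subset\cM$, so it is a minimizer by \eqref{eq:weak}. It solves \eqref{limprob} by Lemma \ref{lem:solution}. Every nontrivial solution lies in $\cM$ and has $J=I$, so $c_0$ is the least energy.

Let $v\geq0$ be any minimizer, and let $P$ be a hyperplane which divides $\int H(v)$ into equal parts. Let $v_+$ and $v_-$ be the functions which are symmetric about $P$ and agree with $v$ on one side or the other. Then $I(v_\pm)=c_0$ and $Q(v_+)+Q(v_-)=2Q(v)=0$. So one of them, say $v_+$, belongs to $\cM$, and is therefore a minimizer and a $\mathcal{C}^2$ solution. Since $f$ is locally Lipschitz, unique continuation applied to $v-v_+$ gives $v=v_+$. Thus $v$ is symmetric about $P$.

Translate $v$ so that each coordinate hyperplane bisects $\int H(v)$. Then $v(-x)=v(x)$, so every hyperplane through the origin bisects $\int H(v)$, and $v$ is radial. Integrating the equation over $B_r$ gives \eqref{eq:ode}.
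\end{proof}

We call such a function $\omega$ a \emph{radial ground state}.

\section{Concentration along symmetric orbits}\label{sec:concentration}

For $n\geq2$, let $\gamma_j(z,y):=(\mathrm{e}^{2\pi\mathrm{i}j/n}z,y)$ for $j=0,\ldots,n-1$. Let $\Gamma_n$ be the group generated by these rotations and by $O(N-2)$ acting on $y$. A function is $\Gamma_n$-invariant exactly when it has properties $(a)$ and $(b)$ of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:concentration}
Let $u_k\in\cS$ be $\Gamma_n$-invariant, with $u_k\rightharpoonup0$ and $I(u_k)\to c\leq nc_0$. Then $c=nc_0$, and there are a radial ground state $\omega$ and points $\xi_k=(\zeta_k,0)$ such that, along a subsequence,
$$u_k(\cdot+\xi_k)\rightharpoonup\omega\qquad\text{and}\qquad\Big\|u_k-\sum_{j=0}^{n-1}\omega(\cdot-\gamma_j\xi_k)\Big\|\to0.$$
\end{proposition}

\begin{proof}
Take $x_k=(z_k,y_k)$ and $v\in\cS$ from Lemma \ref{lem:peak}; we may assume that the convergence also holds a.e. Suppose that the $\Gamma_n$-orbit of $x_k$ contains $\ell$ points whose mutual distances tend to infinity, and let $h\geq0$ be continuous. The balls of radius $r$ about these points are disjoint for large $k$, and $h(u_k)$ has the same integral over each. Applying Fatou's lemma and then letting $r\to\infty$, we obtain
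\begin{equation}\label{eq:count}
\liminf_{k\to\infty}\int h(u_k)\geq\ell\int h(v).
\end{equation}
For $h=H$, since $v\in\cM$, this gives
\begin{equation}\label{eq:chain}
nc_0\geq c\geq\ell I(v)\geq\ell c_0.
\end{equation}

As $N-2\geq2$, the orbit of $x_k$ contains a circle of radius $|y_k|$. If $|y_k|\to\infty$ along a subsequence, we could take $\ell=n+1$, contrary to \eqref{eq:chain}. So $(y_k)$ is bounded. After passing to a subsequence and translating $v$, we may assume that $y_k=0$. Then $v$ is $O(N-2)$-invariant.

Since $u_k\rightharpoonup0$ and $v\neq0$, we have $|z_k|\to\infty$. The points $\gamma_jx_k$ now allow us to take $\ell=n$, and \eqref{eq:chain} yields $c=nc_0$ and $I(v)=c_0$. By Proposition \ref{prop:ground}, $v=\omega(\cdot-x_*)$ for a radial ground state $\omega$. The point $x_*$ is the only maximum point of $v$, so it is fixed by $O(N-2)$ and has the form $(z_*,0)$. With $\xi_k:=(z_k+z_*,0)$ we get $u_k(\cdot+\xi_k)\rightharpoonup\omega$.

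Set $w_k:=\sum_j\omega(\cdot-\gamma_j\xi_k)$. The centers move apart and $u_k$ is $\Gamma_n$-invariant, so
$$\|w_k\|^2\to n\|\omega\|^2,\qquad\langle u_k,w_k\rangle=n\langle u_k(\cdot+\xi_k),\omega\rangle\to n\|\omega\|^2.$$
Moreover, \eqref{eq:bounds}, \eqref{eq:count} with $h=K$, and $Q(\omega)=0$ give
$$\kappa\limsup_{k\to\infty}\|u_k\|^2\leq nI(\omega)-n\int K(\omega)=\kappa n\|\omega\|^2.$$
Expanding the square, we conclude that $\|u_k-w_k\|^2\to0$.
\end{proof}

\section{An energy bound from a maximum of ground states}\label{sec:upperbound}

Write $c_{R,n}:=c^{\Gamma_n}(\Omega_R)$. In this section we establish the following inequality.

\begin{proposition}\label{prop:upperbound}
For all $R>0$ and $n\geq2$ we have $c_{R,n}<nc_0$.
\end{proposition}

Fix a radial ground state $\omega$. Only crude information about its decay is required.

\begin{lemma}\label{lem:decay}
There is $b>0$ such that $\omega(r)|\omega'(r)|\geq br^{3-2N}$ for $r\geq1$. Also, $\omega(r)^2=o(r^{2-N})$ as $r\to\infty$.
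\end{lemma}

\begin{proof}
By \eqref{eq:ode}, $-\omega'(r)\geq|\omega'(1)|\,r^{1-N}$ for $r\geq1$. Integrating over $(r,\infty)$ gives $\omega(r)\geq\frac{|\omega'(1)|}{N-2}r^{2-N}$, and the first claim follows. Since $\omega$ is decreasing,
$$\omega(r)^{2^*}\,|B_r\smallsetminus B_{r/2}|\leq\int_{|x|\geq r/2}\omega^{2^*}\to0,$$
which is the second claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upperbound}]
Fix a smooth radial function $\psi$ with $0\leq\psi\leq1$, $\psi=0$ near $\overline{B}_R$, and $\psi=1$ outside $B_{2R}$. For $\rho\geq4R$ with $\rho\sin(\pi/n)\geq1$, let $a:=(\rho,0)\in\mathbb{C}\times\R^{N-2}$ and
$$u:=\psi\max_{0\leq j\leq n-1}\omega(\cdot-\gamma_ja)\in D_0^{1,2}(\Omega_R)^{\Gamma_n}.$$
The $n$ rotated copies of the sector $\Sigma:=\{(z,y):z\neq0,\ |\arg z|<\pi/n\}$ partition $\R^N$ up to a null set. In $\Sigma$ the nearest of the points $\gamma_ja$ is $a$, so $u=\psi w$ there, with $w:=\omega(\cdot-a)$. Consequently,
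$$I(u)=n\int_\Sigma H(\psi w)<n\int H(w)=nc_0.$$
It remains to show that $Q(u)\leq0$ for large $\rho$.

Let $\nu$ be the outer unit normal to $\Sigma$, and let $r:=|x-a|$. On both faces of $\Sigma$ we have $(x-a)\cdot\nu=\rho\sin(\pi/n)$. Hence
\begin{equation}\label{eq:flux}
r\geq\rho\sin(\pi/n)\geq1\qquad\text{and}\qquad\partial_\nu w=\omega'(r)\,\frac{\rho\sin(\pi/n)}{r}<0\qquad\text{on }\partial\Sigma.
\end{equation}
Multiply $-\Delta w=f(w)$ by $\chi_k\psi^2w$, integrate by parts in $\Sigma$, and let $k\to\infty$. The boundary term converges monotonically, by \eqref{eq:flux}. Using $|\nabla(\psi w)|^2=\nabla w\cdot\nabla(\psi^2w)+w^2|\nabla\psi|^2$, we arrive at
\begin{equation}\label{eq:green}
\frac1nQ(u)=\int_{\partial\Sigma}\psi^2w\,\partial_\nu w+\int_\Sigma\Big(w^2|\nabla\psi|^2+\psi^2f(w)w-f(\psi w)\psi w\Big).
\end{equation}
Below, $C_1,\ldots,C_5$ are positive constants independent of $\rho$.

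The first integrand is nonpositive. The set $\partial\Sigma\cap(B_\rho\smallsetminus B_{2R})$ has area at least $C_1\rho^{N-1}$, and on it $\psi=1$ and $r\leq2\rho$. So Lemma \ref{lem:decay} and \eqref{eq:flux} give $w\,\partial_\nu w\leq-C_2\rho^{3-2N}$ there, and the first integral is at most $-C_3\rho^{2-N}$.

The second integrand vanishes outside $B_{2R}$. In $B_{2R}$ it is at most $C_4w^2$, because $w\leq\omega(0)$, and there $w\leq\omega(\rho/2)$. Therefore,
$$\frac1nQ(u)\leq-C_3\rho^{2-N}+C_5\,\omega(\rho/2)^2,$$
which is negative for large $\rho$ by Lemma \ref{lem:decay}.
\end{proof}

\section{Existence and shape of the multipeak solutions}\label{sec:multiplicity}

\begin{theorem}\label{thm:existence}
For all $R>0$ and $n\geq2$, problem \eqref{prob} has a positive $\Gamma_n$-invariant solution $u_{R,n}$ with $J(u_{R,n})=I(u_{R,n})=c_{R,n}<nc_0$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:exhaustion} provides $u_k\in\cS\cap D_0^{1,2}(\Omega_R)^{\Gamma_n}$ with $I(u_k)\to c_{R,n}$. By \eqref{eq:bounds}, a subsequence converges weakly to some $u\in D_0^{1,2}(\Omega_R)^{\Gamma_n}$. Since $c_{R,n}<nc_0$, Proposition \ref{prop:concentration} shows that $u\neq0$. Hence $u\in\cS\subset\cM$, and $I(u)\leq c_{R,n}$ by \eqref{eq:weak}. So $u$ is a nonnegative minimizer, and Lemma \ref{lem:solution} applies.
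\end{proof}

\begin{lemma}\label{lem:profile}
Let $n\geq2$. Every sequence $R_k\to\infty$ has a subsequence along which the last assertion of Theorem \ref{thm:main} holds. In particular, $c_{R,n}\to nc_0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
The functions $u_k:=u_{R_k,n}$ belong to $\cS$ by Lemma \ref{lem:sub}, and $I(u_k)<nc_0$. They are bounded in $D^{1,2}(\R^N)$ and vanish in $B_{R_k}$, so $u_k\rightharpoonup0$. After passing to a subsequence, Proposition \ref{prop:concentration} gives $J(u_k)=I(u_k)\to nc_0$, together with $\omega$, the points $\xi_k$, and the required convergence in norm.

It remains to check that $|\xi_k|-R_k\to+\infty$. Otherwise, along a subsequence, $B_{R_k}$ would contain a unit ball at bounded distance from $\xi_k$. As $u_k=0$ in $B_{R_k}$ and $u_k(\cdot+\xi_k)\rightharpoonup\omega$, the function $\omega$ would vanish on some ball. This is impossible, since $\omega>0$.
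\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:profile}, we can choose $R(m)$ so that
$$c_{R,n}>(n-1)c_0\qquad\text{for all }R>R(m)\text{ and }2\leq n\leq m+1.$$
For $R>R(m)$, the solutions $u_{R,2},\ldots,u_{R,m}$ of Theorem \ref{thm:existence} then satisfy $(a)$, $(b)$ and $(c)$, and they are distinct by $(c)$. If $u_{R,n}$ were radial, it would be $\Gamma_{n+1}$-invariant. This would give $J(u_{R,n})\geq c_{R,n+1}>nc_0$, contrary to $(c)$. The last assertion is Lemma \ref{lem:profile}.
\end{proof}

\begin{remark}
By Lemma \ref{lem:solution}, $u_{R,n}$ minimizes $J$ on the $\Gamma_n$-invariant Nehari manifold, so these are the least energy symmetric solutions studied in \cite{cmp}. The hypothesis $N\geq4$ was used only to bound $(y_k)$ in the proof of Proposition \ref{prop:concentration}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bm} V. Benci and A.M. Micheletti, Solutions in exterior domains of null mass nonlinear field equations, \emph{Adv. Nonlinear Stud.} 6 (2006), 171--198.

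\bibitem{bl} H. Berestycki and P.-L. Lions, Nonlinear scalar field equations, I. Existence of a ground state, \emph{Arch. Rational Mech. Anal.} 82 (1983), 313--345.

\bibitem{cps} G. Cerami, D. Passaseo and S. Solimini, Infinitely many positive solutions to some scalar field equations with nonsymmetric coefficients, \emph{Comm. Pure Appl. Math.} 66 (2013), 372--413.

\bibitem{cc} M. Clapp and C. Culebro, Multiple nodal solutions to a scalar field equation with double-power nonlinearity and zero mass at infinity, arXiv:2508.15167.

\bibitem{cm} M. Clapp and L.A. Maia, Existence of a positive solution to a nonlinear scalar field equation with zero mass at infinity, \emph{Adv. Nonlinear Stud.} 18 (2018), 745--762.

\bibitem{cmp} M. Clapp, L.A. Maia and B. Pellacci, Positive multipeak solutions to a zero mass problem in exterior domains, \emph{Commun. Contemp. Math.} 23, 1950062; arXiv:1805.11870.

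\bibitem{cmp2} M. Clapp, L.A. Maia and B. Pellacci, An upper bound for the least energy of a sign-changing solution to a zero mass problem, arXiv:2209.10706.

\bibitem{fh} N. Fukaya and M. Hayashi, Instability of algebraic standing waves for nonlinear Schr\"odinger equations with double power nonlinearities, arXiv:2001.08488.

\bibitem{km} A. Khatib and L.A. Maia, A note on a positive solution of a null mass nonlinear field equation in exterior domains, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 150 (2020), 841--870.

\bibitem{ly} Y.Y. Li, Existence of many positive solutions of semilinear elliptic equations on annulus, \emph{J. Differential Equations} 83 (1990), 348--367.

\bibitem{lions} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 2, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1 (1984), 223--283.

\bibitem{lo} O. Lopes, Radial symmetry of minimizers for some translation and rotation invariant functionals, \emph{J. Differential Equations} 124 (1996), 378--388.

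\bibitem{rs} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, New York, 1978.

\bibitem{v} J. V\'etois, A priori estimates and application to the symmetry of solutions for critical $p$-Laplace equations, \emph{J. Differential Equations} 260 (2016), 149--161.

\bibitem{w} M. Willem, \emph{Minimax Theorems}, Birkh\"auser, Boston, 1996.

\end{thebibliography}

\end{document}
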